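\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cv}{\circledast}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The block model has exactly one phase transition]{The sparse two-community block model has exactly one phase transition}
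\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sparse stochastic block model with two symmetric communities, average degree $d$ and bias $\theta$. The cavity method predicts that the Kesten--Stigum threshold $d\theta^2=1$ is its only phase transition. We prove this prediction. For every $0<|\theta|<1$, the limiting mutual information and the optimal overlap are real analytic in $d$ away from the threshold, and they are jointly smooth in $(d,\theta)$ there. The transition itself is of third order. The main step is to show that the belief propagation fixed point depends smoothly on the parameters in total variation, although the operator defining it is not continuous in $\theta$ for this norm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A phase transition is a parameter value at which a limiting free energy fails to be analytic. For sparse random graphs the usual parameter is the average degree, see for instance \cite{BCHRV}. For community detection with two symmetric groups, the cavity method predicts a single continuous transition, located at the Kesten--Stigum threshold \cite{DKMZ}. It is known that a transition occurs there \cite{Mas,MNS15,MNS18}. In this article we show that there is no other one.

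To state the result, fix $d>0$ and $0<|\theta|<1$. Choose $\sigma\in\{\pm1\}^n$ uniformly, and form a graph $G$ by joining each pair $i\neq j$ independently with probability $\frac dn(1+\theta\sigma_i\sigma_j)$. The \emph{mutual information} and the \emph{optimal overlap} are
\[
\cI(d,\theta)=\lim_{n\to\infty}\frac1n I(\sigma;G),\qquad
\cO(d,\theta)=\lim_{n\to\infty}\ \max_{\hat\sigma}\ \frac1n\,\mathbb E\,|\langle\sigma,\hat\sigma(G)\rangle|,
\]
where $\hat\sigma$ runs over all estimators with values in $\{\pm1\}^n$. Both limits exist, see Theorem~\ref{thm:limits}. Up to sign and an explicit term, $\cI$ is the free energy of the posterior. We use natural logarithms and write
\[
\lambda=d\theta^2,\qquad \ell(x)=(1+x)\log(1+x),\qquad \cI_0(d,\theta)=\tfrac d4\big(\ell(\theta)+\ell(-\theta)\big).
\]
For $\lambda\leq1$ it is known that $\cI=\cI_0$ and $\cO=0$. Our main result describes the remaining region.

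\begin{theorem}
\label{thm:main}
Let $0<|\theta|<1$.
\begin{enumerate}[(i)]
\item For fixed $\theta$, the functions $\cI$ and $\cO$ are real analytic in $d$ on $(\theta^{-2},\infty)$.
\item Both functions are $C^\infty$ in $(d,\theta)$ on the region $\lambda>1$.
\item For $\lambda\geq1$ we have
\[
\cI=\cI_0-(\lambda-1)^3J(\lambda,\theta),
\]
where $J$ is $C^\infty$ up to $\lambda=1$ and $J(1,\theta)=\frac1{12}$. Moreover, $\cO\asymp(\lambda-1)^{1/2}$ as $\lambda\downarrow1$ with $\theta$ fixed.
\end{enumerate}
In particular, $d=\theta^{-2}$ is the only phase transition, and it is of third order.
\end{theorem}

We complete the proof in Section~\ref{sec:IFT}. Part of the argument also applies to reconstruction on regular trees, as we explain in Section~\ref{sec:regular}. In the variable $\theta$ we obtain smoothness only; we do not know whether $\cI$ and $\cO$ are analytic in $\theta$.

Here is the analytic problem behind the theorem. Both limits are determined by the law $\pi$ of a posterior mean on a Poisson tree. This law solves the \emph{cavity equation}
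\begin{equation}
\label{eq:cavity}
\pi=\exp\big(d(S_\theta\pi-\delta)\big)
\end{equation}
in a Banach algebra $\cM$ of measures on $[-1,1]$, where $S_\theta$ is the dilation by $\theta$ and $\delta$ is the point mass at $0$. Yu and Polyanskiy \cite{YP} proved that at most one probability measure $\pi\neq\delta$ solves \eqref{eq:cavity}. This makes $\pi$ weakly continuous in the parameters and so excludes jumps. It does not exclude continuous transitions, at which the linearized equation would degenerate.

One would like to apply the implicit function theorem in $\cM$. Apart from non-degeneracy, this meets two difficulties. First, without information on the regularity of $\pi$, there is no reason for the linearization to be Fredholm on $\cM$, nor for $\pi$ to be norm continuous in $d$. Second, $\theta\mapsto S_\theta\xi$ is not norm continuous for general $\xi\in\cM$, and each derivative in $\theta$ costs one derivative of the test function. We therefore begin on the scale of spaces dual to $C^k$, where the linearization turns out to be invertible for all large $k$. This gives smooth dependence in the sense of distributions. We then show that the equation is regularizing, which lets us descend the scale to $\cM$. The outcome is the following statement.

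\begin{theorem}
\label{thm:fixed-point}
On the region $0<\theta<1$, $\lambda>1$, the non-trivial solution $\pi$ of \eqref{eq:cavity} is a $C^\infty$ function of $(d,\theta)$ with respect to the total variation norm, and it is real analytic in $d$. It is the sum of an atom at $0$ and an absolutely continuous measure, whose density is jointly $C^\infty$ in $(d,\theta,m)$ for $0<|m|<1$.
\end{theorem}

\section{Related results and literature}
\label{sec:literature}

We discuss two lines of work, on the limits $\cI$ and $\cO$ and on the regularity of fixed points. We have not found a proof in either of them that the sparse model is free of further transitions.

\subsection{Thresholds and limit formulas}
The reconstruction threshold for the Ising model on trees was determined by Bleher--Ruiz--Zagrebnov \cite{BRZ} and Evans--Kenyon--Peres--Schulman \cite{EKPS}. The threshold in the block model is due to Mossel--Neeman--Sly \cite{MNS15,MNS18} and Massouli\'e \cite{Mas}. Coja-Oghlan--Krzakala--Perkins--Zdeborov\'a \cite{CKPZ} computed $\cI$ for $\theta<0$. For large $\lambda$, the overlap was identified in \cite{MNS16} and the mutual information in \cite{ACGP}. The uniqueness theorem of \cite{YP} extends both formulas to all parameters. For later developments see \cite{DM,HHMRS}. When the degree diverges, the cavity equation reduces to a scalar equation \cite{DAM}, and the difficulties described above do not arise.

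\subsection{Regularity of fixed points}
Near the threshold there are rigorous perturbative results for regular trees, by Carlson--Chayes--Chayes--Sethna--Thouless \cite{CCCST}, Gu--Roozbehani--Polyanskiy \cite{GRP} and Yu--Polyanskiy \cite{YP21}. Formal expansions for general block models are given in \cite{RSZ}. For $\lambda$ above roughly $3.513$, a contraction estimate is proved in \cite{ACGP}. Our results cover all $\lambda>1$.

Several of our tools have predecessors. Lemma~\ref{lem:stringy} is an infinitesimal form of the stringy tree lemma of \cite{EKPS}, whose strict version is the key to \cite{YP}. Using a scale of spaces to handle a parameter that acts by reparametrization is a known device, see \cite{KL,GL,Sed} for transfer operators and \cite{HWZ,AS} for shift maps. We prove the version that we need directly. The initial gain of regularity comes from Li's theorem on Fourier decay \cite{Li}, which extends work of Bourgain--Dyatlov \cite{BD}. Li's theorem has also been applied in \cite{GW} to a different tree recursion, in order to study the spectrum of Galton--Watson trees.

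\section{The cavity equation}
\label{sec:cavity}

Let $\cM$ be the space of even finite signed measures on $[-1,1]$ with the total variation norm $\|\cdot\|$, and let $\cP\subset\cM$ be the set of probability measures. We write $\xi(\phi)=\int\phi\rd\xi$ and denote the coordinate on $[-1,1]$ by $m$. Put $x\oplus y=\frac{x+y}{1+xy}$ and
\[
\tau_\xi\phi(x)=\int(1+xy)\,\phi(x\oplus y)\rd\xi(y),\qquad (\xi'\cv\xi)(\phi)=\xi'(\tau_\xi\phi),
\]
where the integrand is $0$ if $xy=-1$. This product describes the posterior mean of a sign given two conditionally independent observations. It makes $\cM$ a commutative Banach algebra with unit $\delta$, in which the total mass is multiplicative. It preserves $\cP$ and is weakly continuous there. Powers and exponentials refer to $\cv$.

Let $E=C^\infty([-1,1])$. By a \emph{distribution} on $[-1,1]$ we mean an even continuous functional on $E$. The product extends to distributions if one factor is supported in $(-1,1)$. For such a factor $\xi$ we define a compactly supported distribution $\tilde\xi$ on $\R$ by
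\begin{equation}
\label{eq:tilde}
\tilde\xi(\psi)=\xi\big((1+m)\,\psi(\artanh m)\big).
\end{equation}
Since $(1+xy)(1+x\oplus y)=(1+x)(1+y)$, this turns $\cv$ into ordinary convolution. It preserves positivity and the norm of even measures.

Let $S_\theta$ be the push-forward by $m\mapsto\theta m$, and let $\omega$ be the uniform measure on $\{\pm1\}$. Because our measures are even, $S_\theta$ depends only on $|\theta|$, and we assume $0<\theta<1$ from now on. For $p=(d,\theta,\epsilon)$ with $\epsilon\in[0,1]$ define
\[
Q_p:\cP\to\cP,\qquad Q_p(\pi)=(1-\epsilon)\exp\big(d(S_\theta\pi-\delta)\big)+\epsilon\,\omega .
\]
This is belief propagation on a Poisson tree in which each label is revealed with probability $\epsilon$. Let $\Omega$ be the set of $p$ with $\lambda>1$ or $\epsilon>0$. We use two known results. In \cite{YP} they are written in terms of the law of $2\artanh m$ under $(1+m)\pi$.

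\begin{theorem}[{\cite[Theorem 1]{YP}, \cite{EKPS}}]
\label{thm:YP}
For $p\in\Omega$ the map $Q_p$ has exactly one fixed point $\pi_p\in\cP\setminus\{\delta\}$, and $Q_p^n(\pi)\to\pi_p$ weakly for every $\pi\in\cP\setminus\{\delta\}$.
\end{theorem}

For $p\notin\Omega$ we put $\pi_p=\delta$. In all cases we set $\alpha_p=S_\theta\pi_p$ and $\Pi_p=\exp(d(\alpha_p-\delta))$. We often drop the index $p$.

\begin{theorem}[{\cite[Theorem 1]{ACGP} and \cite{MNS16}, as completed by \cite{YP}}]
\label{thm:limits}
For all $d>0$ and $0<\theta<1$,
\[
\cI(d,\pm\theta)=\int_0^1\Pi_{d,\theta,\epsilon}(\ell)\rd\epsilon,\qquad \cO(d,\pm\theta)=\pi_{d,\theta,0}(|m|).
\]
\end{theorem}

To linearize $Q_p$, define for a positive measure $\mu\in\cM$
\[
P_{\theta,\mu}\phi(m)=\tau_\mu\phi(\theta m),\qquad
T_{\theta,\mu}g(m)=\theta^2\int\frac{(1-w^2)^2}{(1+\theta mw)^3}\,g(\theta m\oplus w)\rd\mu(w).
\]
Both operators preserve even functions, and $P_{\theta,\mu}$ maps constants to constants. A direct computation gives
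\begin{equation}
\label{eq:second}
\partial_x^2\big[(1+xw)\phi(x\oplus w)\big]=\frac{(1-w^2)^2}{(1+xw)^3}\,\phi''(x\oplus w),
\end{equation}
so that $(P_{\theta,\mu}\phi)''=T_{\theta,\mu}\phi''$. For $\pi,\pi'\in\cP$ the fundamental theorem of calculus in $\cM$ yields
\begin{equation}
\label{eq:secant}
\begin{gathered}
Q_p(\pi')-Q_p(\pi)=(\pi'-\pi)\circ P_{\theta,\mu},\\
\text{where}\quad\mu=(1-\epsilon)\,d\int_0^1\exp\big(d\,(S_\theta((1-t)\pi+t\pi')-\delta)\big)\rd t .
\end{gathered}
\end{equation}
For $\pi=\pi'=\pi_p$ this measure is $\mu_p=(1-\epsilon)d\,\Pi_p$. We denote the corresponding operators by $P_p$ and $T_p$.

The rest of this section collects elementary facts, which are proved in the appendix.

\begin{lemma}
\label{lem:moments}
Let $\pi\in\cP\setminus\{\delta\}$, $s=\lambda\,\pi(m^2)$ and $\Pi=\exp(d(S_\theta\pi-\delta))$. Then $\frac s{1+s}\leq\Pi(m^2)<s$. Moreover, for distributions $\xi,\xi'$ supported in $(-1,1)$,
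\begin{equation}
\label{eq:square}
(\xi\cv\xi')(m^2)=\xi(m^2)\xi'(1)+\xi(1)\xi'(m^2)-(\xi\otimes\xi')\Big(x^2y^2\,\frac{2-x^2-y^2}{1-x^2y^2}\Big).
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:stability}
Let $p_0\in\Omega$ and let $\cN$ be a weak neighborhood of $\pi_{p_0}$ in $\cP$. If $p$ is close to $p_0$ and $\pi$ is weakly close to $\pi_{p_0}$, then $Q_p^n(\pi)\in\cN$ for all $n\geq0$. Moreover, $p\mapsto\pi_p$ is weakly continuous at every $p$, whether in $\Omega$ or not.
\end{lemma}

\begin{definition}
A family $A_p$ of continuous linear maps between Fr\'echet spaces, with $p$ in a product of intervals, is \emph{weakly $C^r$} if $p\mapsto A_p\phi$ is $C^r$ for every $\phi$. This applies in particular to families of distributions.
\end{definition}

\begin{lemma}
\label{lem:calculus}
\begin{enumerate}[(i)]
\item The derivatives up to order $r$ of a weakly $C^r$ family are locally equicontinuous. Compositions of weakly $C^r$ families are weakly $C^r$. The same holds for inverses, provided that they exist and are locally equicontinuous.
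\item If $\xi_p$ is a weakly $C^r$ family of distributions and $F(p,x,y)$ is smooth for $x,y\in[-1,1]$, then $p\mapsto\big(x\mapsto\xi_p(F(p,x,\cdot))\big)$ is $C^r$ with values in $E$.
\item If $\xi_p\in\cP$ is weakly $C^r$, then so is $\exp(d(S_\theta\xi_p-\delta))$, and the exponential series may be differentiated term by term.
\end{enumerate}
\end{lemma}

\section{Non-degeneracy}
\label{sec:nondeg}

The aim of this section is the following statement, which rules out a kernel of $1-T_p$.

\begin{proposition}
\label{prop:nondeg}
Let $p\in\Omega$. If $g\in C([-1,1])$ is even and $|g|\leq T_p|g|$, then $g=0$.
\end{proposition}

We will test this inequality against the generator of dilations $D=m\partial_m$. Note that $D\phi\geq0$ if $\phi$ is even and convex.

\begin{lemma}
\label{lem:stringy}
Let $\alpha\in\cP$ satisfy $\max\supp\alpha=\tanh h$ with $0<h<\infty$, and let $\phi\in C^2([-1,1])$ be even and convex. Then for all $n\geq1$
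\[
\alpha^n(D\phi)\geq n\,\alpha(D\tau_\alpha^{n-1}\phi).
\]
If equality holds for some $n\geq2$, then $\phi''(m)=0$ for $|m|\leq\tanh(nh)$.
\end{lemma}

\begin{proof}
Put $u=x\oplus y$ and $\chi=D\phi-\phi$. From $(x\partial_x+y\partial_y)u=u\,\frac{1-xy}{1+xy}$ we get
\[
(1+xy)D\phi(u)-(x\partial_x+y\partial_y)\big[(1+xy)\phi(u)\big]=2xy\,\chi(u).
\]
Let $\beta\in\cP$ be supported in $(-1,1)$. Integrating against $\beta\otimes\alpha$ and using evenness gives
\begin{equation}
\label{eq:Gamma}
\begin{gathered}
(\beta\cv\alpha)(D\phi)=\beta(D\tau_\alpha\phi)+\alpha(D\tau_\beta\phi)+\Gamma(\beta,\phi),\\
\Gamma(\beta,\phi)=\iint|xy|\,\Big(\chi\big(|x|\oplus|y|\big)-\chi\big(|x|\oplus(-|y|)\big)\Big)\rd\beta(x)\rd\alpha(y).
\end{gathered}
\end{equation}
The function $\chi$ is even and $\chi'(u)=u\phi''(u)$, so the integrand is non-negative. By \eqref{eq:second}, $\tau_\alpha$ preserves even convex functions. We claim that for $n\geq2$
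\[
\alpha^n(D\phi)\geq n\,\alpha(D\tau_\alpha^{n-1}\phi)+\Gamma(\alpha,\tau_\alpha^{n-2}\phi).
\]
For $n=2$ this is \eqref{eq:Gamma}. For $n>2$, use \eqref{eq:Gamma} with $\beta=\alpha^{n-1}$, drop its last term, and apply the claim for $n-1$ to $\tau_\alpha\phi$. The inequality of the lemma follows, the case $n=1$ being trivial.

If equality holds, then $\Gamma(\alpha,\psi)=0$ for $\psi=\tau_\alpha^{n-2}\phi$. The integrand then vanishes at $x=y=\tanh h$, which means that $\psi''(x)=0$ for $|x|\leq\tanh(2h)$. By \eqref{eq:second}, $\phi''(x\oplus w)=0$ for these $x$ and all $w\in\supp\alpha^{n-2}$. This support contains $\tanh(jh)$ for $j=n-2,n-4,\dots,2-n$. The resulting points $x\oplus w$ cover the interval $|m|\leq\tanh(nh)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
Choose an even $\phi$ with $\phi''=|g|$. By assumption $P_p\phi-\phi$ is convex, so $\pi(DP_p\phi)\geq\pi(D\phi)$. On the other hand, $D$ commutes with dilations, whence $\pi(DP_p\phi)=(1-\epsilon)d\,\alpha(D\tau_\Pi\phi)$. Together with $\pi=(1-\epsilon)\Pi+\epsilon\omega$ this gives
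\[
\pi(D\phi)-\pi(DP_p\phi)=\epsilon\,\phi'(1)+(1-\epsilon)\sum_{n\geq1}e^{-d}\frac{d^n}{n!}\Big(\alpha^n(D\phi)-n\,\alpha(D\tau_\alpha^{n-1}\phi)\Big).
\]
All terms on the right are non-negative, so all of them vanish. If $\epsilon>0$, then $\int_0^1|g|=\phi'(1)=0$. If $\epsilon=0$, then equality holds in Lemma~\ref{lem:stringy} for every $n$, and again $g=0$.
\end{proof}

\section{Weak smoothness}
\label{sec:weak}

Let $\dot E$ be the space of even functions in $E$ modulo constants. A distribution of mass zero is the same as a continuous functional on $\dot E$. The map $\phi\mapsto\phi''$ identifies $\dot E$ with the even part of $E$ and conjugates $P_{\theta,\mu}$ to $T_{\theta,\mu}$.

\begin{proposition}
\label{prop:inverse}
Let $p_0=(d_0,\theta_0,\epsilon_0)\in\Omega$. For $\theta$ close to $\theta_0$ and $\mu\geq0$ weakly close to $\mu_{p_0}$, the operators $1-P_{\theta,\mu}$ are invertible on $\dot E$, and their inverses are equicontinuous.
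\end{proposition}

\begin{proof}
Write $T=T_{\theta,\mu}$ and $\|g\|_k=\sum_{j\leq k}\|g^{(j)}\|_\infty$. In a neighborhood of $(\theta_0,\mu_{p_0})$ we have $\theta\leq\theta_1<1$ and $\|\mu\|(1-\theta_1)^{-3}\leq A$ for some constants $\theta_1$ and $A$. There $T$ is uniformly bounded on each $C^k$.

The map $f_w(m)=\theta m\oplus w$ satisfies $f_w'(m)=\theta\,\frac{1-f_w(m)^2}{1-\theta^2m^2}$. By telescoping, any composition $f$ of $n$ such maps satisfies
\begin{equation}
\label{eq:contraction}
|f'|\leq\frac{\theta^n}{1-\theta^2}\qquad\text{on }[-1,1].
\end{equation}
Now $T^ng$ is an integral of functions $g\circ f$ with smooth weights of total size at most $A^n$. Therefore
\[
\|T^ng\|_k\leq A^n\theta_1^{nk}(1-\theta_1^2)^{-k}\|g\|_k+C_{n,k}\|g\|_{k-1}.
\]
Fix $k_0\geq2$ with $A\theta_1^{k_0-1}<1$. For $k\geq k_0$ choose $n$ so large that the first coefficient is at most $\frac12$. From $g=\sum_{j<n}(tT)^j(1-tT)g+t^nT^ng$ we obtain
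\begin{equation}
\label{eq:apriori}
\|g\|_k\leq C_k\|(1-tT)g\|_k+C_k\|g\|_{k-1}\qquad\text{for all }t\in[0,1].
\end{equation}

We claim that for $k=k_0$ and even $g$ the last term can be omitted, after shrinking the neighborhood and enlarging the constant. Otherwise there are $(\theta_j,\mu_j)\to(\theta_0,\mu_{p_0})$, $t_j\to t$ and even $g_j$ with $\|g_j\|_{k_0}=1$ and $\|(1-t_jT_{\theta_j,\mu_j})g_j\|_{k_0}\to0$. A subsequence of $g_j$ converges in $C^{k_0-1}$ to some $g$, and $g\neq0$ by \eqref{eq:apriori}. In the limit $g=tT_{p_0}g$. Hence $|g|\leq T_{p_0}|g|$, contradicting Proposition~\ref{prop:nondeg}.

By \eqref{eq:apriori} and induction, $\|g\|_k\leq C_k'\|(1-tT)g\|_k$ now holds for all $k\geq k_0$ on one and the same neighborhood. The method of continuity in $t$ shows that $1-T$ is invertible on the even part of each of these $C^k$, with inverse bounded by $C_k'$.
\end{proof}

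\begin{proposition}
\label{prop:weak}
The family $\pi_p$ is weakly $C^\infty$ on $\Omega$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:secant} to $Q_{p'}$, $\pi_p$ and $\pi_{p'}$. This gives
\[
(\pi_{p'}-\pi_p)\circ(1-P_{\theta',\mu'})=Q_{p'}(\pi_p)-Q_p(\pi_p),
\]
where $\mu'\to\mu_p$ weakly as $p'\to p$, by Lemma~\ref{lem:stability}. Hence $P_{\theta',\mu'}\to P_p$ pointwise on $\dot E$. By Proposition~\ref{prop:inverse}, also $(1-P_{\theta',\mu'})^{-1}\to(1-P_p)^{-1}$ pointwise. The right-hand side is weakly smooth in $p'$ by Lemma~\ref{lem:calculus}, so its difference quotients converge pointwise and are equicontinuous. Thus the partial derivatives of $\pi_p$ exist and equal
\[
\partial\pi_p=(\partial Q_p)(\pi_p)\circ(1-P_p)^{-1}.
\]
For the variables $d$, $\theta$ and $\epsilon$, the first factor is respectively
\[
d^{-1}(\pi_p-\delta)\circ P_p,\qquad \theta^{-1}\pi_p\circ D\circ P_p,\qquad \omega-\Pi_p .
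\]
If $\pi_p$ is weakly $C^r$, then by Lemma~\ref{lem:calculus} so are $\Pi_p$, $P_p$, $(1-P_p)^{-1}$ and hence $\partial\pi_p$. The claim follows by induction, starting from weak continuity.
\end{proof}

\section{Absolute continuity}
\label{sec:ac}

In this section and the next two we take $\epsilon=0$ and $\lambda>1$, and write $p=(d,\theta)$. We first remove the atom caused by extinction of the tree. Since $d>1$, there is a unique $\zeta\in(0,1)$ with $1-\zeta=e^{-d\zeta}$, and it depends smoothly on $d$. Put
\[
c=d\zeta,\qquad r_n=\frac{e^{-c}c^n}{\zeta\,n!}\quad(n\geq1),\qquad \kappa=r_1=d(1-\zeta).
\]
The $r_n$ sum to $1$, so $\kappa<1$. By \eqref{eq:cavity}, the mass $u=\pi(\{0\})$ satisfies $u\geq e^{d(u-1)}$, which forces $u\geq1-\zeta$. Thus $\beta=\beta_p=\zeta^{-1}S_\theta(\pi_p-(1-\zeta)\delta)$ belongs to $\cP\setminus\{\delta\}$. Since $d(\alpha-\delta)=c(\beta-\delta)$, we have
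\begin{equation}
\label{eq:beta}
\pi=(1-\zeta)\delta+\zeta\sum_{n\geq1}r_n\beta^n,\qquad \beta=\Phi_p(\beta):=S_\theta\sum_{n\geq1}r_n\beta^n .
\end{equation}

We need the following special case of a theorem of Li.

\begin{theorem}[{\cite[Theorem 1.5 of the arXiv version]{Li}}]
\label{thm:Li}
Consider a probability measure on $\mathrm{SL}_2(\R)$ whose support generates a Zariski dense subgroup, and for which some positive power of the norm is integrable. Let $\nu$ be its stationary measure on $\mathbb P^1(\R)$. If $\psi$ and $\chi$ are smooth real functions on $\mathbb P^1(\R)$ and $\psi'\neq0$ on $\supp\chi$, then $\int e^{it\psi}\chi\rd\nu=O(|t|^{-\gamma_0})$ as $|t|\to\infty$, for some $\gamma_0>0$.
\end{theorem}

\begin{lemma}
\label{lem:ac}
The Fourier transform of $\tilde\beta$ decays polynomially, and $\beta$ is absolutely continuous.
\end{lemma}

\begin{proof}
For $\xi\in\cP$ write $\xi^+=(1+m)\xi$. Let $X_1,X_2,\dots$ have law $\beta^+$, let $N$ have law $(r_n)$, and let $Z$ be a sign with mean $\theta$, all independent. Then $X_1\oplus\dots\oplus X_n$ has law $(\beta^n)^+$. Also, if $X$ has law $\xi^+$, then $Z\theta X$ has law $(S_\theta\xi)^+$. So \eqref{eq:beta} says that $\beta^+$ is stationary for the random M\"obius map
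\[
g(x)=Z\theta\,(x\oplus W),\qquad W=X_2\oplus\dots\oplus X_N,
\]
where $W=0$ if $N=1$.

To obtain maps that preserve orientation, take independent copies $g_1,g_2,\dots$, let $n_*\geq1$ be the first index with $Z_1\cdots Z_{n_*}=1$, and put $g_*=g_1\circ\dots\circ g_{n_*}$. As in \eqref{eq:contraction}, the nested intervals $g_1\circ\dots\circ g_n([-1,1])$ shrink to a point, and its law is $\beta^+$. By the strong Markov property at $n_*$, the measure $\beta^+$ is stationary for $g_*$ as well.

Represent $g$ by the matrix $(\theta(1-W^2))^{-1/2}\left(\begin{smallmatrix}Z\theta&Z\theta W\\W&1\end{smallmatrix}\right)$. Its determinant is $Z$, and its norm is at most $e^{CN}$ because $|X_i|\leq\theta$. Thus $g_*\in\mathrm{SL}_2(\R)$. The time $n_*$ has an exponential tail and is independent of the $N_i$, so a small power of $\|g_*\|$ is integrable.

The support of the law of $g_*$ contains $x\mapsto\theta x$ and $x\mapsto\theta(x\oplus w)$ for some $w\neq0$. A finite subset of $\mathbb P^1(\mathbb C)$ invariant under the first map lies in $\{0,\infty\}$. The second map sends these points to $\theta w$ and $\theta/w$. So the generated group has no finite orbit. It is therefore Zariski dense, since proper algebraic subgroups of $\mathrm{SL}_2$ are virtually solvable.

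Theorem~\ref{thm:Li}, with $\psi=\artanh$ and $\chi=1$ near $[-\theta,\theta]$, gives the first assertion. Hence there is $n_0$ such that $\tilde\beta^{*n}\in L^2$ for $n\geq n_0$. Let $u$ be the mass of the singular part of $\beta$. The singular part of $\beta^n$ has mass at most $u^n$, and it vanishes for $n\geq n_0$. By \eqref{eq:beta}, $u\leq u\sum_{n<n_0}r_n$, so $u=0$.
\end{proof}

We need a quantitative version of this which is locally uniform in $p$. For a compactly supported measure $\xi$ on $\R$ and $t>0$ put
\[
M(\xi,t)=\inf\big\{\|\xi-f\|+t\|f'\|_{L^1}:\ f\in C_c^\infty(\R)\big\}.
\]
This is a seminorm in $\xi$, bounded by $\|\xi\|$. It satisfies
\[
M(S_\theta\xi,\theta t)=M(\xi,t),\qquad M(\xi*\xi',t)\leq M(\xi,t)\|\xi'\|,\qquad \|\xi(\cdot-t)-\xi\|\leq2M(\xi,t).
\]
Fix $h_1>0$. If $\xi\in\cP$ is supported in $|m|\leq\tanh(nh_1)$, then
\begin{equation}
\label{eq:transferM}
M(\xi,t)\leq e^{Cn}\big(M(\tilde\xi,t)+t\big),\qquad M(\tilde\xi,t)\leq e^{Cn}\big(M(\xi,t)+t\big)\qquad(t\leq1).
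\end{equation}
To see this, multiply a nearly optimal $f$ by a cut-off function supported in $|\artanh m|\leq nh_1+1$, and change variables according to \eqref{eq:tilde}.

\begin{proposition}
\label{prop:uniform}
For every $p_0$ there are $L<\infty$ and an irrational $\gamma\in(0,1)$ such that $M(\beta_p,t)\leq Lt^\gamma$ for all $t>0$ and all $p$ near $p_0$.
\end{proposition}

\begin{proof}
Write $\beta_0=\beta_{p_0}$. Choose $\theta_1=\tanh h_1>\theta_0$, and let $\cP_1$ be the set of measures in $\cP$ supported in $[-\theta_1,\theta_1]$. For $p$ near $p_0$ this set is preserved by $\Phi_p$.

Let $\eta>0$. By Lemma~\ref{lem:ac} there is $f\in C_c^\infty(\R)$ with $\|\tilde\beta_0-f\|\leq\eta$. If $\xi\in\cP_1$ and $\|\xi-\beta_0\|\leq\eta$, then for $n\geq2$
\[
M(\tilde\xi^{*n},t)\leq M\big((\tilde\xi-f)*\tilde\xi,t\big)+M(f*\tilde\xi,t)\leq2\eta\,M(\tilde\xi,t)+t\|f'\|_{L^1}.
\]
Using \eqref{eq:transferM} and $\sum r_ne^{Cn}<\infty$, we get for $t\leq1$
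\[
M(\Phi_p\xi,\theta t)\leq(\kappa+C_1\eta)\,M(\xi,t)+C_2\,t ,
\]
where $C_1$ does not depend on $\eta$. Now fix $\eta$ and an irrational $\gamma$ so small that $\theta^{-\gamma}(\kappa+C_1\eta)\leq\kappa_1<1$ for all $p$ near $p_0$. Put $A(\xi,t)=t^{-\gamma}M(\xi,t)$. Since $M\leq1$ on $\cP$, we obtain for all $t>0$
\begin{equation}
\label{eq:modulus}
A(\Phi_p\xi,\theta t)\leq\kappa_1A(\xi,t)+C_3\qquad\text{if }\xi\in\cP_1,\ \|\xi-\beta_0\|\leq\eta .
\end{equation}

Let $L=\max\{1,C_3/(1-\kappa_1)\}$, and let $\cC$ be the set of $\xi\in\cP_1$ with $\sup_tA(\xi,t)\leq L$. We have $A(\beta_0,t)\leq1$ for $t\geq1$. Repeated use of \eqref{eq:modulus} with $p=p_0$ and $\xi=\beta_0$ then shows that $\beta_0\in\cC$. By the Kolmogorov--Riesz theorem, $\cC$ is norm compact. So it is weakly closed, and the weak and norm topologies agree on it. Choose a weak neighborhood $\cN$ of $\beta_0$ such that $\|\xi-\beta_0\|\leq\eta$ on $\cC\cap\cN$. Then \eqref{eq:modulus} gives $\Phi_p(\cC\cap\cN)\subset\cC$.

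Finally, put $\pi'=\exp(c(\beta_0-\delta))$, which tends to $\pi_{p_0}$ as $p\to p_0$. We have
\[
\Phi_p^{n+1}(\beta_0)=\zeta^{-1}S_\theta\big(Q_p^n(\pi')-(1-\zeta)\delta\big).
\]
By Lemma~\ref{lem:stability}, all these measures lie in $\cN$ if $p$ is close to $p_0$. By induction they lie in $\cC$. They converge weakly to $\beta_p$ by Theorem~\ref{thm:YP}, so $\beta_p\in\cC$.
\end{proof}

\section{The regularizing property}
\label{sec:reg}

We now show that the distributional derivatives found in Section~\ref{sec:weak} are measures. Let $D^*\xi=\xi\circ D$.

\begin{proposition}
\label{prop:TV}
For every multi-index $a$ and every $j\geq0$, the distribution $\partial_p^a(D^*)^j\pi_p$ is a finite measure, and its norm is locally bounded in $p$.
\end{proposition}

\begin{proof}
Work on a small compact rectangle $U$ on which Proposition~\ref{prop:uniform} holds and $\theta\leq\tanh h_1$. For $u\geq0$ let $\|\xi\|_{-u}$ be the supremum of $|\xi(\phi)|$ over smooth $\phi$ in the unit ball of the H\"older space $C^u$. For $u=0$ this is the total variation norm. For a weakly smooth family $\xi_p$ put
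\[
N_{k,u}(\xi)=\max_{|a|+j\leq k}\ \sup_{p\in U}\ \|\partial_p^a(D^*)^j\xi_p\|_{-u}.
\]
For families on $\R$, with coordinate $h$, define $\tilde N_{k,u}$ in the same way using $H=h\partial_h$ in place of $D$. We begin with two observations.

First, the substitution $\phi(m)=(1+m)\psi(\artanh m)$ conjugates $D$ to $a_0+a_1H$, where $a_0=\frac12(1-e^{-2h})$ and $a_1=\frac{\sinh 2h}{2h}$. On $|h|\leq nh_1+1$, any fixed number of derivatives of $a_0$, $a_1$, $1/a_1$, of the substitution and of its inverse are bounded by $e^{Cn}$. Consequently,
\begin{equation}
\label{eq:transferN}
e^{-Cn}N_{k,u}(\beta^n)\leq\tilde N_{k,u}(\tilde\beta^{*n})\leq e^{Cn}N_{k,u}(\beta^n),
\end{equation}
with $C$ independent of $n$.

Second, Proposition~\ref{prop:uniform} and \eqref{eq:transferM} give $\|\tilde\beta(\cdot-t)-\tilde\beta\|\leq C|t|^\gamma$ on $U$. So the $i$-th Littlewood--Paley block of $\tilde\beta$ has $L^1$-norm $O(2^{-i\gamma})$. Let $u\in\{0,\gamma,2\gamma,\dots\}$. Then $u+\gamma$ is not an integer, and convolution with $\tilde\beta$ or its reflection maps $C^u$ boundedly to $C^{u+\gamma}$. By duality,
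\begin{equation}
\label{eq:gain}
\|\xi*\tilde\beta\|_{-u}\leq C\|\xi\|_{-u-\gamma}\qquad\text{uniformly on }U.
\end{equation}

Put $\rho=\sum_{n\geq2}r_n\beta^n$. We claim that for $k\geq1$ and $u$ as above,
\begin{equation}
\label{eq:bootstrap}
N_{k-1,0}(\beta)+N_{k,u+\gamma}(\beta)<\infty\quad\Longrightarrow\quad N_{k,u}(\rho)+N_{k,u}(\beta)<\infty .
\end{equation}
Let $Y$ be a product of at most $k$ of the operators $\partial_d$, $\partial_\theta$, $H^*$. Each of them is a derivation for convolution. So $Y(\tilde\beta^{*n})$ is a sum of at most $n^k$ convolution products, each with at most $k$ differentiated factors. If every factor is differentiated at most $k-1$ times, the product is a measure, bounded independently of $n$. Otherwise it equals $Y\tilde\beta*\tilde\beta^{*(n-1)}$, and for $n\geq2$ its norm $\|\cdot\|_{-u}$ is bounded by \eqref{eq:gain}. Hence $\tilde N_{k,u}(\tilde\beta^{*n})\leq Cn^k$ for $n\geq2$. Since $\partial_p^ar_n=O(C^n/n!)$, it follows from \eqref{eq:transferN} that $N_{k,u}(\rho)<\infty$.

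The term $n=1$ gains nothing, but we can solve for it. Iterating $\beta=\kappa S_\theta\beta+S_\theta\rho$ gives
\[
\beta=\sum_{l\geq1}\kappa^{l-1}S_{\theta^l}\rho .
\]
The operator $S_{\theta^l}$ does not increase $\|\cdot\|_{-u}$ and commutes with $D^*$. Moreover, $\partial_\theta S_{\theta^l}=\frac l\theta S_{\theta^l}D^*$. So $N_{k,u}$ of the $l$-th term is at most $Cl^k(\max_U\kappa)^lN_{k,u}(\rho)$, which is summable. This proves \eqref{eq:bootstrap}.

We have $N_{0,0}(\beta)=1$. For each $k$, Proposition~\ref{prop:weak} and Lemma~\ref{lem:calculus}(i) show that $N_{k,u}(\beta)<\infty$ for large $u$. By induction on $k$, using \eqref{eq:bootstrap} finitely often at each step, $N_{k,0}(\beta)$ and $N_{k,0}(\rho)$ are finite for all $k$. The proposition follows from $\pi=(1-\zeta)\delta+\zeta(\kappa\beta+\rho)$.
\end{proof}

\section{Smoothness up to the threshold}
\label{sec:threshold}

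At $\lambda=1$ the operator $1-P_p$ has the kernel spanned by $m^2$. We deal with this by normalizing the second moment. In this section we use the coordinates $(\lambda,\theta)$ and put
\[
q=\pi(m^2),\qquad s=\lambda q,\qquad \eta=\frac{\pi-\delta}q,\qquad \nu=\theta^{-2}S_\theta\eta .
\]
Then $\eta(1)=0$, $\eta(m^2)=1$ and $|\eta(\phi)|\leq\frac12\|\phi''\|_\infty$, and the same holds for $\nu$.

\begin{proposition}
\label{prop:threshold}
Let $0<\theta_0<1$. For every multi-index $a$ there is $k$ such that $|\partial^as|$ and $\|\partial^a\eta\|_{-k}$ stay bounded as $(\lambda,\theta)\to(1,\theta_0)$ with $\lambda>1$. In this limit $s\to0$, $\partial_\lambda s\to1$ and $\eta(m^4)\to0$.
\end{proposition}

\begin{proof}
All asymptotic notation refers to this limit. Since $s\nu=d(\alpha-\delta)$, the measures $\Pi^{(t)}=\exp(ts\nu)$ belong to $\cP$ for $t\in[0,1]$, and $\Pi^{(1)}=\pi$. Equation \eqref{eq:cavity} becomes
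\begin{equation}
\label{eq:eta}
\eta=\lambda\,\nu\cv\int_0^1\Pi^{(t)}\rd t .
\end{equation}
Lemma~\ref{lem:stability} gives $s\to0$, and Lemma~\ref{lem:moments} gives $\Pi^{(t)}(m^2)\leq s$. So for $\phi\in E$ we have $\tau_{\Pi^{(t)}}\phi\to\phi$ with all derivatives on compact subsets of $(-1,1)$, uniformly in $t$. Evaluating \eqref{eq:eta} at $m^4$ gives $\eta(m^4)=\lambda\theta^2\eta(m^4)+o(1)$. Hence $\eta(m^4)\to0$, and the probability measure $m^2\nu$ tends to $\delta$. By \eqref{eq:square}, $(\nu\cv\nu)(m^2)\to-2$. Therefore the distribution
\[
\Xi=\lambda\,\nu\cv\nu\cv\int_0^1t\,\Pi^{(t)}\rd t,
\]
which is bounded in $\|\cdot\|_{-4}$, satisfies $\Xi(m^2)\to-1$.

We prove the bounds by induction on $|a|$, the case $a=0$ being clear. Apply $Y=\partial^a$ to \eqref{eq:eta}, using $\partial\Pi^{(t)}=t\,\partial(s\nu)\cv\Pi^{(t)}$. The terms containing $Y\nu$ add up to
\[
\lambda\,Y\nu\cv\int_0^1(\delta+ts\nu)\cv\Pi^{(t)}\rd t=\lambda\,Y\nu\cv\pi .
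\]
Moreover, $Y\nu$ equals $\theta^{-2}S_\theta Y\eta$ up to terms involving lower derivatives of $\eta$. Thus
\begin{equation}
\label{eq:Yeta}
Y\eta=Y\eta\circ P_p+(Ys)\,\Xi+R .
\end{equation}
Here $R$ is a finite sum of products of measures $\int t^j\Pi^{(t)}\rd t$, lower derivatives of $s$, and distributions $S_\theta(D^*)^j\partial^{a'}\eta$ with $|a'|<|a|$, with bounded coefficients. By induction, $\|R\|_{-k}$ is bounded for some $k\geq4$.

Put $|\phi|_k=\sum_{j=3}^k\|\phi^{(j)}\|_\infty$. This is a norm on the even functions in $E$ modulo $1$ and $m^2$. The measure $Y\eta$ annihilates $1$ and $m^2$. Let $N$ be its dual norm, which is finite by Proposition~\ref{prop:TV}. For $j\geq3$, formula \eqref{eq:second} gives
\[
(P_p\phi)^{(j)}(m)=d\sum_{i=2}^j\int c_{ij}(\theta,m,w)\,\phi^{(i)}(\theta m\oplus w)\rd\pi(w)
\]
with smooth coefficients. At $w=0$ we have $c_{jj}=\theta^j$, and $c_{ij}=0$ for $i<j$. Since $\pi\to\delta$ and $d\theta^j\leq\lambda\theta$, it follows that
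\[
|P_p\phi|_k\leq(\theta_0+o(1))\,|\phi|_k+o(1)\,|\phi''(0)|,
\]
uniformly in $\phi$. Evaluate \eqref{eq:Yeta} first at even $\phi$ with $\phi(0)=\phi''(0)=0$, and then at $\phi=m^2$. This yields
\[
N\leq(\theta_0+o(1))N+C|Ys|+C,\qquad \big|(Ys)\,\Xi(m^2)+R(m^2)\big|\leq o(1)\,N .
\]
As $\Xi(m^2)\to-1$, both $N$ and $Ys$ are bounded. This completes the induction.

For $Y=\partial_\lambda$ we have $R=\eta/\lambda$, so $R(m^2)\to1$. The last inequality then gives $\partial_\lambda s\to1$.
\end{proof}

\section{The analytic implicit function theorem and the proof of Theorem~\ref{thm:main}}
\label{sec:IFT}

We can now return to the Banach algebra $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed-point}]
By Proposition~\ref{prop:TV}, the Taylor remainders of $p\mapsto\partial^a\pi_p(\phi)$ are locally bounded, uniformly over $\phi\in E$ with $\|\phi\|_\infty\leq1$. Hence $p\mapsto\pi_p$ is $C^\infty$ with values in $\cM$. The decomposition of $\pi$ follows from \eqref{eq:beta} and Lemma~\ref{lem:ac}. On $0<|m|<1$ the vector field $D$ does not vanish. So by Proposition~\ref{prop:TV} all partial derivatives of $\rd\pi_p(m)\rd p$ are locally finite measures there, and the density is smooth by Sobolev embedding.

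It remains to prove analyticity. Fix $\theta$, and let $\cM_0\subset\cM$ be the subspace of measures of mass zero. The map
\[
(d,\xi)\longmapsto\xi-\exp\big(d(S_\theta\xi-\delta)\big)
\]
is real analytic from $\R\times(\delta+\cM_0)$ to $\cM_0$. At $(d,\pi_p)$ its derivative in $\xi$ is $1-\cL$, where by \eqref{eq:beta}
\[
\cL\xi=d\,\pi\cv S_\theta\xi=\kappa\,S_\theta\xi+c\Big(\sum_{n\geq1}r_n\beta^{n-1}\Big)\cv\beta\cv S_\theta\xi .
\]
The first summand has norm at most $\kappa<1$. The second is a compact operator. Indeed, \eqref{eq:tilde} turns $\beta\cv S_\theta\xi$ into the convolution of $\tilde\beta\in L^1$ with a measure supported in a fixed compact interval, and the Kolmogorov--Riesz theorem applies. So $1-\cL$ is Fredholm of index zero on $\cM_0$. It is injective, because $(1-\cL)\xi=\xi\circ(1-P_p)$ and $1-P_p$ is onto $\dot E$. Thus it is invertible.

By the analytic implicit function theorem, the zeros near $(d,\pi_p)$ form the graph of an analytic function of $d$. Since $d\mapsto\pi_p$ is norm continuous, it agrees with this function locally.
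\end{proof}

To pass to the mutual information, we eliminate $\epsilon$ from Theorem~\ref{thm:limits}. This is the usual computation with the Bethe functional, and Proposition~\ref{prop:weak} justifies it. Write $K(\xi,\xi')=(\xi\otimes\xi')(\ell(xy))$.

\begin{lemma}
\label{lem:Bethe}
For all $d>0$,
\[
\cI(d,\theta)=\cI_0(d,\theta)-\frac12\int_0^dK(\alpha_{t,\theta,0},\pi_{t,\theta,0})\rd t .
\]
\end{lemma}

\begin{proof}
Fix $\theta$, and let $\partial$ be $\partial_d$ or $\partial_\epsilon$ on the region $d>0$, $0<\epsilon\leq1$. Put
\begin{equation}
\label{eq:zn}
z_n=\tfrac12\prod_{i\leq n}(1+x_i)+\tfrac12\prod_{i\leq n}(1-x_i),\qquad m_n=x_1\oplus\dots\oplus x_n .
\end{equation}
Then $z_{n+1}=z_n(1+x_{n+1}m_n)$, and $\alpha^n$ is the image of $z_n\alpha^{\otimes n}$ under $m_n$. Let $V_n=\alpha^{\otimes n}(z_n\log z_n)$ and $V=\sum_ne^{-d}\frac{d^n}{n!}V_n$. We have
\[
z_{n+1}\log z_{n+1}=(1+x_{n+1}m_n)\,z_n\log z_n+z_n\,\ell(x_{n+1}m_n).
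\]
Since $\partial\alpha$ is even and has mass zero, this gives
\[
V_{n+1}=V_n+K(\alpha,\alpha^n),\qquad \partial V_{n+1}=(n+1)K(\partial\alpha,\alpha^n).
\]
The values of $K$ appearing here are locally bounded, uniformly in $n$. So we may sum and obtain $\partial V=(\partial d)K(\alpha,\Pi)+d\,K(\partial\alpha,\Pi)$. Next, $z_n(1+m_n)=\prod(1+x_i)$ implies $\alpha^n(\ell)=n\,\alpha(\ell)-V_n$. Hence $\Pi(\ell)=d\,K(\alpha,\omega)-V$.

Now consider
\[
B(d,\epsilon)=(1-\epsilon)V+\epsilon d\,K(\alpha,\omega)-\tfrac d2K(\alpha,\pi).
\]
The terms of $\partial B$ that contain $\partial\alpha$ or $\partial\pi$ cancel, because $K(\alpha,\partial\pi)=K(\partial\alpha,\pi)$ and $\pi=(1-\epsilon)\Pi+\epsilon\omega$. We are left with
\[
\partial_\epsilon B=\Pi(\ell),\qquad \partial_dB=\tfrac12K(\alpha,\pi).
\]
By Theorem~\ref{thm:limits}, $\cI=B(d,1)-\lim_{\epsilon\downarrow0}B(d,\epsilon)$, and $B(d,1)=\cI_0$. Since $B\to0$ as $d\to0$, we also have $B(d,\epsilon)=\frac12\int_0^dK(\alpha_{t,\theta,\epsilon},\pi_{t,\theta,\epsilon})\rd t$. Lemma~\ref{lem:stability} and dominated convergence allow us to let $\epsilon\downarrow0$.
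\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:limits} we may assume $\theta>0$. The overlap $\cO=\pi(|m|)$ is a bounded linear functional of $\pi\in\cM$. So its analyticity in $d$ and its joint smoothness follow from Theorem~\ref{thm:fixed-point}. By Lemma~\ref{lem:Bethe}, $\partial_d(\cI_0-\cI)=\frac12K(S_\theta\pi,\pi)$ is a bounded quadratic form in $\pi$. Hence $\cI$ is analytic in $d$ as well, which proves (i).

Since $\ell(0)=0$, the same identity can be written as
\[
\partial_\lambda(\cI_0-\cI)=\frac{q^2}{2\theta^2}\,(\eta\otimes\eta)\big(\ell(\theta xy)\big)\qquad(\lambda>1).
\]
By Propositions~\ref{prop:weak} and~\ref{prop:threshold}, both $q$ and the last factor are smooth for $\lambda>1$, and all their derivatives are locally bounded near $\lambda=1$. So they extend smoothly to $\lambda=1$. There $q=0$ and $\partial_\lambda q=1$. The last factor equals
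\[
\sum_{j\geq1}\frac{\theta^{2j}\,\eta(m^{2j})^2}{2j(2j-1)},
\]
which tends to $\theta^2/2$ because $0\leq\eta(m^{2j})\leq\eta(m^4)\to0$ for $j\geq2$. Thus $\partial_\lambda(\cI_0-\cI)$ is $(\lambda-1)^2$ times a smooth function with value $\frac14$ at $\lambda=1$. Integrating from $\lambda=1$ gives the formula for $\cI$ in (iii), and completes the proof of (ii).

Finally, $\eta(m^4)$ is smooth up to $\lambda=1$ and vanishes there. So $\pi(m^4)=q\,\eta(m^4)=O((\lambda-1)^2)$, while $q\sim\lambda-1$. H\"older's inequality gives
\[
q^{3/2}\,\pi(m^4)^{-1/2}\leq\pi(|m|)\leq q^{1/2},
\]
and hence $\cO\asymp(\lambda-1)^{1/2}$.
\end{proof}

\section{Generalization to regular trees}
\label{sec:regular}

Suppose now that every vertex of the tree has exactly $b\geq2$ children, and put $\lambda=b\theta^2$. The recursion becomes $Q_\theta(\pi)=(S_\theta\pi)^b$. Theorem~\ref{thm:YP} holds for it when $\lambda>1$, with the same references. If $\pi_\theta$ is the non-trivial fixed point, then $\frac12(1+\pi_\theta(|m|))$ is the optimal probability of recovering the root label from the labels at large depth.

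\begin{theorem}[cf.\ Theorem~\ref{thm:fixed-point}]
For $b^{-1/2}<\theta<1$ the measure $\pi_\theta$ has a $C^\infty$ density, and $\theta\mapsto\pi_\theta$ is $C^\infty$ in total variation. In particular, the optimal reconstruction probability is a $C^\infty$ function of $\theta$ on this interval.
\end{theorem}

\begin{proof}
In Sections~\ref{sec:cavity}--\ref{sec:weak} and in the appendix, take $\epsilon=0$ and replace each Poisson average by its term $n=b$. The linearization is then given by $\mu=b\alpha^{b-1}$. In Sections~\ref{sec:ac} and~\ref{sec:reg}, take $\zeta=1$, $\beta=\alpha$, $r_b=1$ and $r_n=0$ for $n\neq b$, so that $\kappa=0$. In the proof of Proposition~\ref{prop:uniform}, take $\pi'=\beta_0^b$. Two steps used the support of the Poisson law and need new arguments.

The first is non-degeneracy. In the proof of Proposition~\ref{prop:inverse} we must exclude a non-zero even $g\in C^{k_0-1}$ with $g=tTg$ and $t\in[0,1]$. The proof of Proposition~\ref{prop:nondeg} gives equality in Lemma~\ref{lem:stringy} for $n=b$. So $g$ vanishes on the interval $|m|\leq\tanh(bh)$. This interval is preserved by the maps $f_w$ with $w\in\supp\mu$. By \eqref{eq:contraction}, a composition of $n$ of them takes values within distance $C\theta^n$ of the interval. Taylor's formula now gives $|g|\leq T^n|g|\leq CA^n\theta^{n(k_0-1)}$, which tends to $0$ by the choice of $k_0$.

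The second is Lemma~\ref{lem:ac}. The support of the law of $g_*$ now contains two maps $x\mapsto\theta(x\oplus(\pm w))$ with $w\neq0$. Both are hyperbolic, so a finite invariant set consists of common fixed points. The two maps agree only at $\pm1$, which are not fixed. Hence Theorem~\ref{thm:Li} applies, and the Fourier transform of $\tilde\beta$ is $O(|t|^{-\gamma_0})$. If $\tilde\beta$ belongs to the Sobolev space $H^u(\R)$, it follows that $\tilde\beta^{*b}\in H^{u+\gamma_0}(\R)$. Since $\beta=S_\theta\beta^b$ and all supports are compact in $(-1,1)$, this gives $\tilde\beta\in H^{u+\gamma_0}(\R)$. Starting from $u=-1$, we see that $\beta$ and $\pi_\theta=\beta^b$ have smooth densities.

With these changes the proofs of Propositions~\ref{prop:weak}, \ref{prop:uniform} and~\ref{prop:TV} apply as written, and they give smoothness in total variation.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:cavity}}

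\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Formula \eqref{eq:square} follows from
\[
\frac12\sum_\pm\frac{(x\pm y)^2}{1\pm xy}=x^2+y^2-x^2y^2\,\frac{2-x^2-y^2}{1-x^2y^2}.
\]
Let $\alpha=S_\theta\pi$ and $v=\alpha(m^2)>0$, so that $s=dv$. By \eqref{eq:square}, $\alpha^n(m^2)\leq nv$, with strict inequality for $n\geq2$. This gives the upper bound. For the lower bound, use the notation \eqref{eq:zn} and put $X=\sum_{i\leq n}x_i$. Under the probability measure $z_n\alpha^{\otimes n}$, the means of $Xm_n$ and $X^2$ are $nv$ and $nv+n(n-1)v^2$. Their Poisson averages are $s$ and $s+s^2$. The Cauchy--Schwarz inequality gives $s^2\leq(s+s^2)\,\Pi(m^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Write $\pi\preceq\pi'$ if $\pi(\phi)\leq\pi'(\phi)$ for all even convex $\phi\in E$. By \eqref{eq:second} and \eqref{eq:secant}, $Q_p$ preserves this order. Choose $u>0$ smaller than both $\pi_{p_0}(m^2)$ and $\max\{\epsilon_0,1-1/\lambda_0\}$. For $p$ near $p_0$, Lemma~\ref{lem:moments} shows that $Q_p$ preserves the set $\{\pi\in\cP:\pi(m^2)\geq u\}$. By Jensen's inequality, every element of this set satisfies $S_u\omega\preceq\pi\preceq\omega$. So for $\pi$ near $\pi_{p_0}$ and $n\geq N$,
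\[
Q_p^N(S_u\omega)\preceq Q_p^n(\pi)\preceq Q_p^N(\omega).
\]
We may assume that $\cN$ is defined by confining finitely many even moments to open intervals. These moments are monotone for $\preceq$. By Theorem~\ref{thm:YP} we can choose $N$ such that both bounds lie in $\cN$ for $p=p_0$, and hence for $p$ near $p_0$. This handles $n\geq N$. The finitely many $n<N$ are handled by joint continuity of $(p,\pi)\mapsto Q_p(\pi)$.

Letting $n\to\infty$ gives continuity of $\pi_p$ at $p_0\in\Omega$. If $p_0\notin\Omega$, every limit point of $\pi_p$ as $p\to p_0$ is a fixed point of $Q_{p_0}$. It equals $\delta$ by the strict upper bound in Lemma~\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
(i) By the Banach--Steinhaus theorem, the derivatives of $A_p$ are continuous linear maps. They are locally equicontinuous, and so are the difference quotients of $A_p$ if $r\geq1$. One may therefore pass to the limit in the operator and in its argument at the same time. This gives continuity of compositions and the Leibniz rule. For inverses, the identity $A_{p'}^{-1}-A_p^{-1}=A_{p'}^{-1}(A_p-A_{p'})A_p^{-1}$ gives continuity and $\partial(A^{-1})=-A^{-1}(\partial A)A^{-1}$. Both assertions follow by induction on $r$.

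(ii) For fixed $a$ and $j$, and $p$ in a compact set, the functions $\partial_p^a\partial_x^jF(p,x,\cdot)$ form a compact subset of $E$. An equicontinuous sequence of functionals that converges pointwise does so uniformly on compact sets. Hence the limits in the Leibniz rule are uniform in $x$, together with all $x$-derivatives.

(iii) Let $\alpha=S_\theta\xi_p$. By (ii), $\tau_\alpha$ is a weakly $C^r$ family of operators on $E$. By (i), $\alpha^n=\delta\circ\tau_\alpha^n$ is weakly $C^r$. The derivatives $\partial^a\tau_\alpha=\tau_{\partial^a\alpha}$ commute with each other. So a derivative of $\alpha^n(\phi)$ of order at most $r$ is a sum of at most $n^r$ terms
\[
\alpha^{n-j}\big(\tau_{\partial^{a_1}\alpha}\cdots\tau_{\partial^{a_j}\alpha}\phi\big),\qquad j\leq r.
\]
Since $\alpha^{n-j}$ is a probability measure, these terms are bounded independently of $n$, locally uniformly in $p$. The differentiated exponential series therefore converges locally uniformly.
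\end{proof}

\end{document}
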